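\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lead}{Lead}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{Limit theorems for random cubical homology by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60D05, 60F05, 60F15}
\keywords{Random topology, Cubical homology, Betti number, Harris inequality}

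\begin{abstract}
We give short proofs of the laws of large numbers and the central limit
theorems of Hiraoka and Tsunoda for Betti numbers and lifetime sums of random
cubical sets. For the law of large numbers, we count the leading cubes of
cycles and boundaries, which places each dimension between two ergodic sums.
For the central limit theorem, we show by the Harris inequality that the
variance of a rank is subadditive. This reduces the theorem to the one for
i.i.d.\ sums, without stabilization or martingales. The proofs also give a
formula for the limiting Betti number, and remove the continuity assumption
from the uniform law of large numbers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A digital image is a union of pixels or voxels, and its holes are counted by
the Betti numbers of {\em cubical homology} \cite{kmm}. To tell a feature of
the image from noise, one needs to know how these numbers behave when the
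image is random.

Hiraoka and Tsunoda \cite{ht} studied this question in the following model.
Every elementary cube $Q$ of $\R^d$ carries a random label $\om_Q\in[0,1]$,
and $X(t)$ is the union of the cubes with label at most $t$. The observables
are the Betti numbers of $X(t)\cap[-n,n]^d$ and their integrals over $t$, the
{\em lifetime sums}. For both, they obtained a law of large numbers (LLN) when
the labels are ergodic, and a central limit theorem (CLT) when the labels are
independent. Their LLN comes from cutting the window into blocks and
estimating the errors. Their CLT comes from Penrose's martingale theorem
\cite{p}, after a proof that the effect of resampling one site stabilizes as
the window grows.

This paper derives all of these limit theorems from two observations.
\begin{itemize}
\item Order the cubes lexicographically. The dimension of a space of chains is
the number of cubes that lead some chain in it, and a cube that leads a cycle,
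or a boundary, still does so in a larger set. The LLN is then the sandwich
\eqref{eq:sandwich}, which has no error terms.
\item If a set is covered by pieces, the sum of the ranks of the pieces exceeds
the rank of the whole by an amount which, like the rank itself, increases when
cubes are added. The rank and this excess are therefore nonnegatively
correlated. The resulting inequality \eqref{eq:var} shows both that the
normalized variance converges and that the rank is close in $L^2$ to an
i.i.d.\ sum.
\end{itemize}
The only limit theorems we quote are the pointwise ergodic theorem, the
i.i.d.\ CLT and L\'evy's continuity theorem.

Let us place these arguments in the literature. Later proofs of the LLN for
cubical filtrations \cite{hkmt} again use near additivity over blocks, as
\cite{ysa} does for point processes. CLTs for Betti numbers in related models
rest on stabilization, from \cite{ysa,hst} to the recent papers
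\cite{amc,tada}. The closest to our proof is that of Trinh \cite{tr}, who
replaced martingales by an approximation with i.i.d.\ blocks for Poisson
functionals. We use the same approximation, and our final passage to the limit
is the standard one recorded there. Trinh controls the error by the Poincar\'e
inequality together with stabilization, and \eqref{eq:var} replaces both.
The use of positive correlations to prove a CLT through blocks goes back to
Newman \cite{n}, for sums of associated variables. Chekuri, Vondr\'ak and
Zenklusen \cite[Appendix C]{cvz} combined the same correlation inequality with
submodularity to obtain tail bounds. On the side of the LLN, counting leading
terms is Gaussian elimination, familiar from Gr\"obner bases and from the
persistence algorithm \cite{elz}, and our sandwich is modelled on the classical
argument for the number of percolation clusters per vertex
\cite[Section 4.1]{g}.

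Section \ref{sec:model} fixes the notation and states the theorems. The laws
of large numbers are proved in Section \ref{sec:LLN} and the central limit
theorems in Section \ref{sec:CLT}; neither section uses the other. Section
\ref{sec:conclusions} discusses the scope of the method.

\section{Model and main results}\label{sec:model}

\subsection{Cubical homology}
Fix $d\in\N$. An {\em elementary cube} is a product of $d$ intervals, each of
the form $[l,l+1]$ or $\{l\}$ with $l\in\Z$. We write $\K^d$ for the set of
elementary cubes, and $\mathcal N^d$ for the $2^d$ cubes all of whose factors
are $[0,1]$ or $\{0\}$. The families $x+\mathcal N^d$, $x\in\Z^d$, partition
$\K^d$. A {\em cubical set} is a union, possibly infinite, of elementary
cubes. An elementary cube that contains the center of $Q\in\K^d$ contains all
of $Q$. Hence, if $Q$ lies in a union of cubical sets, it lies in one of them.

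For a cubical set $Y$, let $C_q(Y)$ be the space of {\em finite} real linear
combinations of the $q$-dimensional elementary cubes in $Y$, with
$C_{-1}(Y)=0$. The boundary operator $\partial$ sends a cube to a signed sum
of its faces of codimension one. It commutes with translations and satisfies
$\partial^2=0$; see \cite[Chapter 2]{kmm}. The spaces of cycles and boundaries
are
\[
Z_q(Y)=\{c\in C_q(Y):\partial c=0\},\qquad
B_q(Y)=\partial C_{q+1}(Y)\subset Z_q(Y).
\]
For bounded $Y$, the $q$-th {\em Betti number} is
\begin{equation}\label{eq:betti}
\begin{split}
\beta_q(Y)&=\dim Z_q(Y)-\dim B_q(Y)\\
&=\dim C_q(Y)-\dim B_{q-1}(Y)-\dim B_q(Y).
\end{split}
\end{equation}
It equals the rank of the integral homology group, which is the definition
used in \cite{ht}.

\subsection{Random cubical set}
The group $\Z^d$ acts on $\Omega=[0,1]^{\K^d}$ by $(\tau_x\om)_Q=\om_{x+Q}$.
Throughout, $P$ is a Borel probability measure on $\Omega$ that is stationary
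and ergodic for this action. For $t\in[0,1]$ and $Q\in\K^d$, put
\[
X(t)=\bigcup_{Q'\in\K^d:\,\om_{Q'}\le t}Q',\qquad
t_Q=\min\{\om_{Q'}:Q'\in\K^d,\ Q'\supset Q\}.
\]
Thus $Q\subset X(t)$ if and only if $t_Q\le t$. Let $\La_n=[-n,n]^d$, of
volume $|\La_n|=(2n)^d$. The Betti number and the lifetime sum in this window
are
\[
\beta_q^n(t)=\beta_q(X(t)\cap\La_n),\qquad L_q^n=\int_0^1\beta_q^n(t)\,dt.
\]

\subsection{Examples}

\begin{example}
Give the $k$-dimensional cubes independent uniform labels, the cubes of lower
dimension the label $0$, and the others the label $1$. This is the Bernoulli
random cubical set. For $k=1$ and $t<1$ it is bond percolation.
\end{example}

\begin{example}\label{ex:periodic}
Choose a parity by a fair coin. Give the label $0$ to the vertices whose
coordinate sum has that parity, and the label $1$ to all other cubes. This
measure is ergodic for $\Z^d$ but not for $2\Z^d$. A proof of the LLN that
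averages over a sublattice of blocks needs an extra step for such measures.
Ours averages only over $\Z^d$.
\end{example}

\subsection{Main results}
Fix an integer $0\le q<d$. Order $\K^d$ by the lexicographic order of the
centers of the cubes. This is a total order, and translations preserve it. The
{\em leading cube} of a nonzero chain is the largest cube that has a nonzero
coefficient in it. For a vector space $V$ of chains, let $\Lead V$ be the set
of leading cubes of its nonzero elements.

The first result is \cite[Theorem 2.8]{ht}, with a formula for the limit.

\begin{theorem}\label{lln}
For each $t\in[0,1]$, almost surely,
\[
\lim_{n\to\infty}\frac{\beta_q^n(t)}{|\La_n|}=\widehat\beta_q(t):=
\sum_{N\in\mathcal N^d}
P\bigl(N\in\Lead Z_q(X(t))\setminus\Lead B_q(X(t))\bigr).
\]
\end{theorem}

For instance, $\widehat\beta_0(t)$ is the probability that the origin is the
smallest vertex of a component of $X(t)$. The next two statements are
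\cite[Theorem 2.9 and Corollary 2.10]{ht}, without the assumption made there
that the labels have continuous distribution functions.

\begin{theorem}\label{ulln}
Almost surely,
\[
\lim_{n\to\infty}\sup_{t\in[0,1]}
\Bigl|\frac{\beta_q^n(t)}{|\La_n|}-\widehat\beta_q(t)\Bigr|=0.
\]
\end{theorem}

\begin{corollary}
Almost surely, $|\La_n|^{-1}L_q^n\to\int_0^1\widehat\beta_q(t)\,dt$ as
$n\to\infty$.
\end{corollary}

\begin{proof}
By Theorem \ref{ulln}, the step functions $|\La_n|^{-1}\beta_q^n$ converge
uniformly to $\widehat\beta_q$, so their integrals converge to its integral.
\end{proof}

The last result combines \cite[Theorems 2.12 and 2.13]{ht}.

\begin{theorem}\label{clt}
Suppose also that $P$ is a product measure. Let $H_n=\beta_q^n(t)$ for a fixed
$t\in[0,1]$, or let $H_n=L_q^n$. In each case there is $\sigma\in[0,\infty)$
such that, as $n\to\infty$,
\[
\frac{\Var H_n}{|\La_n|}\to\sigma^2
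\qquad\text{and}\qquad
\frac{H_n-E[H_n]}{|\La_n|^{1/2}}\to\mathrm N(0,\sigma^2)\quad\text{in law}.
\]
\end{theorem}

\section{Law of large numbers}\label{sec:LLN}

We use Wiener's pointwise ergodic theorem \cite{w} in the following form: if
$f:\Omega\to\R$ is bounded and measurable, then
\begin{equation}\label{eq:ergodic}
\lim_{n\to\infty}\frac1{|\La_n|}\sum_{x\in\La_n\cap\Z^d}f(\tau_x\om)=E[f]
\qquad\text{almost surely}.
\end{equation}

\begin{lemma}\label{lem:lead}
If $V$ is a finite-dimensional space of chains, then $\dim V=\#\Lead V$.
\end{lemma}

\begin{proof}
Chains with distinct leading cubes are linearly independent, so
$\dim V\ge\#\Lead V$. An element of $V$ whose coefficients vanish on $\Lead V$
is zero, so $\dim V\le\#\Lead V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
Write $X=X(t)$, and let $V$ stand for either $Z_q$ or $B_q$. For $x\in\Z^d$
and a cubical set $Y$, put
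\[
h_x(Y)=\#\bigl((x+\mathcal N^d)\cap\Lead V(Y)\bigr)\in[0,2^d].
\]
Since $V(Y)$ increases with $Y$, so does $h_x(Y)$. Since chains are finite,
$V(X)=\bigcup_K V(X\cap\La_K)$, and so $h_0(X\cap\La_K)\uparrow h_0(X)$ as
$K\to\infty$. In particular $h_0(X)$ is measurable.

By Lemma \ref{lem:lead}, $\dim V(X\cap\La_n)$ is the sum of
$h_x(X\cap\La_n)$ over $x\in\La_n\cap\Z^d$. Hence, for $n>K$,
\begin{equation}\label{eq:sandwich}
\sum_{x\in\La_{n-K}\cap\Z^d}h_x\bigl(X\cap(x+\La_K)\bigr)
\;\le\;\dim V(X\cap\La_n)\;\le\;\sum_{x\in\La_n\cap\Z^d}h_x(X).
\end{equation}
The summands on the left and on the right are $h_0(X\cap\La_K)$ and $h_0(X)$
evaluated at $\tau_x\om$. After division by $|\La_n|$, the two sides therefore
tend almost surely to $E[h_0(X\cap\La_K)]$ and $E[h_0(X)]$, by
\eqref{eq:ergodic}. Letting $K\to\infty$, monotone convergence gives
$|\La_n|^{-1}\dim V(X\cap\La_n)\to E[h_0(X)]$ almost surely. Now subtract the
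case $V=B_q$ from the case $V=Z_q$, noting that
$\Lead B_q(X)\subset\Lead Z_q(X)$.
\end{proof}

Uniformity in $t$ follows as in the Glivenko--Cantelli theorem.

\begin{proof}[Proof of Theorem \ref{ulln}]
Let $\eps>0$. Using quantiles of the finite measure
$\nu=\sum_{N\in\mathcal N^d}P(t_N\in\cdot\,)$, choose $0=s_0<\dots<s_m=1$ such
that each open interval $(s_j,s_{j+1})$ has $\nu$-measure at most $\eps$. Let
$M_j^n$ be the number of elementary cubes $Q\subset\La_n$ with
$s_j<t_Q<s_{j+1}$. By \eqref{eq:ergodic}, $\limsup_n M_j^n/|\La_n|\le\eps$
almost surely.

When a bounded cubical set grows, $\dim Z_q$ and $\dim B_q$ both increase, each
by at most the number of new cubes. Therefore
\[
|\beta_q^n(t)-\beta_q^n(s_j)|\le M_j^n\qquad\text{for all }t\in[s_j,s_{j+1}).
\]
For each such $t$, Theorem \ref{lln} turns this into the deterministic bound
$|\widehat\beta_q(t)-\widehat\beta_q(s_j)|\le\eps$. Combining the two bounds
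with Theorem \ref{lln} at $s_0,\dots,s_m$, we get
$\limsup_n\sup_t\bigl||\La_n|^{-1}\beta_q^n(t)-\widehat\beta_q(t)\bigr|\le2\eps$
almost surely. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Central limit theorem}\label{sec:CLT}

In this section $P$ is a product measure. We begin with the Harris inequality
\cite{h} and its usual proof.

\begin{lemma}\label{lem:harris}
Let $f$ and $g$ be bounded measurable functions of independent real random
variables $\xi_1,\dots,\xi_k$, both nonincreasing in every variable. Then
$\Cov(f,g)\ge0$.
\end{lemma}

\begin{proof}
For $k=1$, take an independent copy $\xi_1'$ of $\xi_1$. Then
\[
2\Cov(f,g)=E\bigl[(f(\xi_1)-f(\xi_1'))(g(\xi_1)-g(\xi_1'))\bigr]\ge0.
\]
For $k>1$, both terms in
$\Cov(f,g)=E[\Cov(f,g\,|\,\xi_1)]+\Cov(E[f\,|\,\xi_1],E[g\,|\,\xi_1])$ are
nonnegative by induction.
\end{proof}

To treat the two cases of Theorem \ref{clt} together, let $\mu$ be the point
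mass at the given time or the Lebesgue measure on $[0,1]$. For a bounded
cubical set $W$, define
\[
H(W)=\int\beta_q(X(t)\cap W)\,\mu(dt),\qquad
F(W)=\int\dim V(X(t)\cap W)\,\mu(dt),
\]
where $V$ now stands for one of $C_q$, $B_{q-1}$, $B_q$. Then $H_n=H(\La_n)$,
and by \eqref{eq:betti} $H$ is a signed sum of the three functionals $F$.

The variables $H(W)$ and $F(W)$ are bounded measurable functions of the labels
of the finitely many cubes that meet $W$. No cube meets two sets at
$\ell^\infty$-distance $2$ or more. Hence sets at such mutual distances give
independent variables.

The next lemma is the main point of the proof.

\begin{lemma}\label{lem:var}
Let $W_1,\dots,W_k$ be bounded cubical sets with union $W$, and let
$U=\sum_iF(W_i)$. Then
\begin{equation}\label{eq:var}
\Var F(W)+\Var\bigl(U-F(W)\bigr)\le\Var U.
\end{equation}
\end{lemma}

\begin{proof}
For each of the three choices of $V$, there are vectors
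$v_Q\in\{Q,\partial Q,0\}$ such that $V(Y)=\Span\{v_Q:Q\subset Y\}$ for every
cubical set $Y$. For an arbitrary family $A$ of elementary cubes in $W$, put
$A_i=\{Q\in A:Q\subset W_i\}$ and
\[
r(A)=\dim\Span\{v_Q:Q\in A\},\qquad e(A)=\sum_ir(A_i)-r(A).
\]
The rank $r$ is nondecreasing in $A$, and so is the excess $e$. Indeed, add a
cube $Q\subset W$ to $A$. No $r(A_i)$ decreases. If $r(A)$ increases, it does
so by $1$, and $v_Q$ lies outside the span of the vectors indexed by $A$. It
then lies outside the span of those indexed by $A_i$. So $r(A_i)$ also
increases by $1$ whenever $Q\subset W_i$, and there is at least one such $i$.

The family $A(t)=\{Q\subset W:t_Q\le t\}$ can only shrink when a label is
raised. Thus
\[
F(W)=\int r(A(t))\,\mu(dt)\qquad\text{and}\qquad U-F(W)=\int e(A(t))\,\mu(dt)
\]
are nonincreasing in every label. Their covariance is nonnegative by Lemma
\ref{lem:harris}, and their sum is $U$.
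\end{proof}

For $K,n\in\N$, let $W_1,\dots,W_m$ be those blocks $x+\La_K$,
$x\in(2K+2)\Z^d$, that lie in $\La_n$. Their mutual distances are at least
$2$, so the $F(W_i)$ are independent copies of $F(\La_K)$, and likewise for
$H$. For fixed $K$, we have $m/|\La_n|\to(2K+2)^{-d}$ as $n\to\infty$. We
measure fluctuations by the seminorm $\|\xi\|_n=(\Var\xi/|\La_n|)^{1/2}$.

\begin{lemma}\label{lem:blocks}
For each of the three functionals $F$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}
\Bigl\|F(\La_n)-\sum_{i=1}^mF(W_i)\Bigr\|_n=0.
\]
\end{lemma}

\begin{proof}
Put $a_n=\|F(\La_n)\|_n$ and $S=\sum_iF(W_i)$. Independence and
$m|\La_K|\le|\La_n|$ give $\|S\|_n\le a_K$.

Let $T$ be the sum of $F(Q)$ over the $d$-dimensional elementary cubes
$Q\subset\La_n$ that lie in no block. The number of these cubes, divided by
$|\La_n|$, tends to $1-(K/(K+1))^d<d/K$. Each term of $T$ takes values in
$[0,3^d]$ and is correlated with at most $5^d$ terms. Hence
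$\|T\|_n\le\eps_K:=(45^d\,d/K)^{1/2}$ for all large $n$.

The blocks and these cubes have union $\La_n$. By Lemma \ref{lem:var}, for
each $K$ and all large $n$,
\begin{equation}\label{eq:key}
a_n^2+\|S+T-F(\La_n)\|_n^2\;\le\;\|S+T\|_n^2\;\le\;(a_K+\eps_K)^2.
\end{equation}
In particular $\limsup_na_n\le a_K+\eps_K<\infty$ for every $K$. Since
$\eps_K\to0$, this gives $\limsup_na_n\le\liminf_Ka_K$, so $a_n$ has a finite
limit $a$. Using \eqref{eq:key} once more,
\[
\limsup_{n\to\infty}\|F(\La_n)-S\|_n
\le\eps_K+\bigl((a_K+\eps_K)^2-a^2\bigr)^{1/2},
\]
and the right side tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{clt}]
Let $\xi_n$ and $\xi_{n,K}$ be $H(\La_n)$ and $\sum_{i=1}^mH(W_i)$,
respectively, centered and divided by $|\La_n|^{1/2}$. By Lemma
\ref{lem:blocks} and the triangle inequality,
\[
\delta_K:=\limsup_{n\to\infty}\|\xi_n-\xi_{n,K}\|_{L^2}\to0
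\qquad\text{as }K\to\infty.
\]
The $H(W_i)$ are bounded and i.i.d. Put
$\sigma_K=\bigl((2K+2)^{-d}\Var H(\La_K)\bigr)^{1/2}$. As $n\to\infty$, we
have $\|\xi_{n,K}\|_{L^2}\to\sigma_K$, and $\xi_{n,K}$ converges in law to
$\mathrm N(0,\sigma_K^2)$ by the classical CLT.

The upper and lower limits of $\|\xi_n\|_{L^2}$ thus lie within $\delta_K$ of
$\sigma_K$ for every $K$. Hence they have a common finite value $\sigma$, and
$\sigma_K\to\sigma$. This proves the convergence of the variance. Finally, for
$\theta\in\R$, the bound $|e^{i\theta u}-e^{i\theta v}|\le|\theta||u-v|$ gives
\[
\limsup_{n\to\infty}
\bigl|E[e^{i\theta\xi_n}]-e^{-\sigma_K^2\theta^2/2}\bigr|\le|\theta|\delta_K.
\]
Letting $K\to\infty$, we obtain
$E[e^{i\theta\xi_n}]\to e^{-\sigma^2\theta^2/2}$, and L\'evy's continuity
theorem gives the convergence in law.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A Betti number is not a monotone function of the cubical set, but it is a
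signed sum of dimensions that are, and we have obtained both limit theorems by
working with those dimensions. The CLT argument depends on this structure. It
does not replace the theorem of \cite{p} for general stabilizing functionals,
and it describes $\sigma^2$ only as a limit of normalized variances. We have
not revisited the supplementary criterion for $\widehat\beta_q(t)>0$ in
\cite[Proposition 3.5]{ht}. By \eqref{eq:key}, a rate of convergence for the
normalized variances of the three ranks would give a rate for the block
approximation, and it would be of interest to find such a rate valid for all
$t$.

\end{document}
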